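\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\LR}{{\cal L}}
\newcommand{\pl}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\it #1:\/} }{\qed}
\newenvironment{remark}{\medskip\noindent\underline{\it Remark:\/} }{\medbreak}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Unitary integrals, two traces and the Adler--van Moerbeke
recursion relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\vspace{1cm}

Prompted by examples of Borodin \cite{B}, Adler and van Moerbeke
\cite{AvM} found recursion relations for the Toeplitz determinants of a
large family of symbols. Their proof deforms the symbol by infinitely
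many time variables and combines the Toeplitz lattice with its Virasoro
constraints. We prove their main theorem with the symbol held fixed,
using one integration by parts and linear algebra on the polynomials of
degree less than $n$. The two general relations are differences of two
trace identities. The first expresses that two explicit tridiagonal
matrices have opposite traces, and the second that a commutator has
trace zero.

\setcounter{section}{-1}
\section{Introduction and main results}

Let $P_1(z)=\sum_1^{N_1}u_iz^i/i$ and $P_2(z)=\sum_1^{N_2}u_{-i}z^i/i$,
and consider on the unit circle the weight
\begin{equation}\label{weight}
\rho(z)=e^{P_1(z)+P_2(z^{-1})}z^{\gamma}
\prod_{j=1}^2(1-d_jz)^{\gamma_j'}(1-d_j^{-1}z^{-1})^{\gamma_j''}.
\end{equation}
If $\gamma_j'=\gamma_j''=0$, the $j$th factor is absent. Otherwise
$d_j\ne0$, and we call $1/d_j$ a {\em singular point}. Write
$\gamma'=\gamma_1'+\gamma_2'$, $\gamma''=\gamma_1''+\gamma_2''$ and
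$$
\la f\ra=\oint_{S^1}f(z)\rho(z)\frac{dz}{2\pi iz}.
$$
The integrals of interest are
$$
I_n^{(\varepsilon)}=\int_{U(n)}\det\bigl(U^\varepsilon\rho(U)\bigr)dU
=\det\bigl(\la z^{\varepsilon+i-j}\ra\bigr)_{1\le i,j\le n},
\qquad I_0^{(\varepsilon)}=1;
$$
only their determinant form will be used. With $I_n=I_n^{(0)}$, put
$$
x_n=(-1)^n\frac{I_n^{(1)}}{I_n},\qquad
y_n=(-1)^n\frac{I_n^{(-1)}}{I_n},\qquad v_n=1-x_ny_n.
$$
Throughout, it is understood that these objects are well defined:
$\rho$ is integrable, it is an analytic branch of (\ref{weight}) near
each non-singular point of $S^1$, and no $I_n$ vanishes. All parameters
may be complex.

The relations involve two matrices, indexed by $i,j\ge1$:
$$
(L_1)_{ij}=\begin{cases}-x_iy_{j-1},&j\le i,\\ v_i,&j=i+1,\\
0,&j>i+1,\end{cases}
\qquad
(L_2)_{ij}=\begin{cases}-x_{i-1}y_j,&i\le j,\\ v_j,&i=j+1,\\
0,&i>j+1.\end{cases}
$$
Given a polynomial $Q(z)=a+bz+cz^2$, set
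\begin{align*}
\LR_1^{(n)}&=(aI+bL_1+cL_1^2)P_1'(L_1)+c(n+\gamma'+\gamma)L_1,\\
\LR_2^{(n)}&=(cI+bL_2+aL_2^2)P_2'(L_2)+a(n+\gamma''-\gamma)L_2.
\end{align*}
By {\em duality} we mean the substitution $z\mapsto z^{-1}$ in the
weight, together with $a\leftrightarrow c$. It exchanges
$P_1\leftrightarrow P_2$, $x_n\leftrightarrow y_n$,
$L_1\leftrightarrow L_2^\top$ and
$\LR_1^{(n)}\leftrightarrow\LR_2^{(n)\top}$. Finally,
$\pl_nF(n)=F(n+1)-F(n)$, where every occurrence of $n$ is shifted,
including the matrix indices.

\medbreak
\noindent{\bf The recursion relations:} The following is the main
theorem of \cite{AvM}, numbered 0.1 there as well.

\begin{theorem}[Adler--van Moerbeke]\label{main}
In each case below, the sequences $(x_k)$ and $(y_k)$ obey two
difference equations of finite order, valid for all $n\ge1$.

\medbreak
\noindent$\bullet$ {\bf Case 1}. Suppose both factors are present in
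(\ref{weight}) and $d_1\ne d_2$. With $(a,b,c)=(1,-d_1-d_2,d_1d_2)$,
\begin{align}
\pl_n(\LR_1^{(n)}-\LR_2^{(n)})_{nn}+(cL_1-aL_2)_{nn}&=0,\label{R1}\\
\pl_n(v_n\LR_1^{(n)}-\LR_2^{(n)})_{n+1,n}
+(cL_1^2+bL_1)_{n+1,n+1}&=C,\label{R2}
\end{align}
where $C=(v_1\LR_1^{(1)}-\LR_2^{(1)})_{21}+(cL_1^2+bL_1)_{11}$.
Relation (\ref{R1}) is self-dual, whereas (\ref{R2}) is not.

\medbreak
\noindent$\bullet$ {\bf Case 2}. For
$\rho=z^\gamma(1+z)^{\gamma_1'}e^{P_1(z)+P_2(z^{-1})}$, relations
(\ref{R1}) and (\ref{R2}) hold with $(a,b,c)=(1,1,0)$ and also with
$(a,b,c)=(0,1,1)$.

\medbreak
\noindent$\bullet$ {\bf Case 3}. For
$\rho=z^\gamma e^{P_1(z)+P_2(z^{-1})}$, they hold for all $a,b,c$.
Moreover,
\begin{equation}\label{R3}
\Gamma_n:=\frac{v_n}{y_n}G_n+nx_n=0,\qquad
\tilde\Gamma_n:=\frac{v_n}{x_n}\tilde G_n+ny_n=0,
\end{equation}
where
\begin{align*}
G_n={}&P_1'(L_1)_{n+1,n}-(L_1P_1'(L_1))_{n+1,n+1}\\
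&+P_2'(L_2)_{n,n+1}-(L_2P_2'(L_2))_{nn},\\
\tilde G_n={}&P_1'(L_1)_{n+1,n}-(L_1P_1'(L_1))_{nn}\\
&+P_2'(L_2)_{n,n+1}-(L_2P_2'(L_2))_{n+1,n+1}.
\end{align*}
Here $\Gamma_n$ and $\tilde\Gamma_n$ are mutually dual polynomials in
the $x_k$ and $y_k$.
\end{theorem}

\noindent{\bf Two traces:} In all three cases $Q$ vanishes at the
singular points, and this is the only property of $Q$ that matters. Let
$\tr_nM=M_{11}+\dots+M_{nn}$. We obtain (\ref{R1}) and (\ref{R2}) by
taking differences in the next statement.

\begin{theorem}\label{traces}
Suppose $Q$ vanishes at every singular point, and let
$\kappa=b(\gamma-\gamma'')-a\sum_jd_j(\gamma_j'+\gamma_j'')$.
Then, for $n\ge1$,
\begin{align}
\tr_n(\LR_1^{(n)}-\LR_2^{(n)})&=-n\kappa,\label{T1}\\
\tr_nQ(L_1)&=-(v_n\LR_1^{(n)}-\LR_2^{(n)})_{n+1,n}.\label{T2}
\end{align}
In particular, the constant in (\ref{R2}) is always $C=-a$.
\end{theorem}

\noindent{\bf Earlier work:} The proof in \cite{AvM} identifies the
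two-Toda flows with the Hamiltonian flows of the Toeplitz lattice,
derives Virasoro constraints from vertex operators, and converts time
derivatives into matrix entries. Relation (\ref{R2}) is then obtained
by differentiating (\ref{R1}) along a flow. None of these steps is
needed here.

Deriving recurrences for orthogonal polynomials by integration by parts
is Freud's method \cite{F}. For unitary integrals it was used by
Periwal and Shevitz \cite{PS}; see \cite{IOY} for the resulting
integral identities with a general potential. The work closest to ours
is that of Forrester and Witte, who recovered the relations of
\cite{AvM} from orthogonal polynomials for three families. In
\cite{FW1} they apply Freud's method to $z^\mu e^{t(z+1/z)}$ and
$(1+z)^\mu(1+1/z)^\nu e^{tz}$. In \cite{FW2} they treat $P_1=P_2=0$ by
means of a $2\times2$ differential system; for that weight they also
find (\ref{T1}), written in terms of subleading coefficients. In their
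examples they evaluate $C$ by hypergeometric contiguous relations. For
self-dual exponential weights of any degree, Chouteau and Tarricone
\cite{CT} obtain recurrences in another form from a Riemann--Hilbert
problem.

The computations in \cite{FW1,FW2} expand the polynomials in their
leading coefficients and then eliminate these coefficients, one weight
at a time. The traces, and the test function used for Case 3, avoid
such expansions, so the degrees $N_1,N_2$ play no role below. The
material of Section 1.1 is standard \cite{Sz,AvM1} and is proved for
completeness. The commutator in Section 2.1 is a circle version of the
string equation for Hermitian matrix integrals; see for instance
\cite{AvM0}.

\section{Bi-orthogonal polynomials and integration by parts}

\subsection{The matrices $L_1$ and $L_2$}

This subsection uses nothing about the moments $\la z^k\ra$ except that
the $I_n$ are non-zero. That condition says that the spaces
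$$
V_n=\operatorname{span}(1,z,\dots,z^{n-1}),\qquad
V_n^*=\operatorname{span}(1,z^{-1},\dots,z^{1-n})
$$
are dual under the pairing $\la fg\ra$. So there are unique
$p_n\in z^n+V_n$ orthogonal to $V_n^*$ and $q_n\in z^{-n}+V_n^*$
orthogonal to $V_n$. They satisfy $\la p_nq_m\ra=h_n\delta_{nm}$ with
$h_n=I_{n+1}/I_n$. By Cramer's rule, their constant terms are $x_n$
and $y_n$.

\begin{lemma}\label{dict}
For $n\ge1$ we have $h_n=v_nh_{n-1}$ and
\begin{equation}\label{szego}
p_n=zp_{n-1}+x_nz^{n-1}q_{n-1},\qquad
q_n=z^{-1}q_{n-1}+y_nz^{1-n}p_{n-1}.
\end{equation}
For every polynomial $F$ and all $n,m\ge0$,
\begin{equation}\label{entries}
F(L_1)_{n+1,m+1}=\frac{\la F(z)p_nq_m\ra}{h_n},\quad
F(L_2)_{n+1,m+1}=\frac{\la F(z^{-1})p_nq_m\ra}{h_m}.
\end{equation}
\end{lemma}

\begin{proof}
By duality, it is enough to prove the first formula of each pair. The
two sides of the first formula in (\ref{szego}) differ by $zf$ with
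$f\in V_{n-1}$. Each of its three terms is orthogonal to
$z^{-1},\dots,z^{1-n}$, so $f$ is orthogonal to $V_{n-1}^*$, and $f=0$.
Pairing this formula with $1$ gives $\la zp_{n-1}\ra=-x_nh_{n-1}$, and
dually $\la z^{-1}q_{n-1}\ra=-y_nh_{n-1}$. Pairing it with $z^{-n}$
now gives $h_n=(1-x_ny_n)h_{n-1}$.

For $m\le n$ we have $zq_m\in y_mz+V_n^*$, and therefore
$\la zp_nq_m\ra=y_m\la zp_n\ra=-x_{n+1}y_mh_n$. For $m>n$ we have
$\la zp_nq_m\ra=h_{n+1}\delta_{m,n+1}$. Hence
$$
z\,\frac{p_n}{h_n}=\sum_m(L_1)_{n+1,m+1}\frac{p_m}{h_m}.
$$
Iterating and pairing with $q_m$ proves (\ref{entries}).
\end{proof}

\subsection{Integration by parts}

Fix $n\ge1$, and let $Q$ and $\kappa$ be as in Theorem \ref{traces}.
Replacing $L_1$ by $z$ and $L_2$ by $z^{-1}$ in
$\LR_1^{(n)}-\LR_2^{(n)}$ gives the Laurent polynomial
$$
W_n=Q(z)\bigl(P_1'(z)-z^{-2}P_2'(z^{-1})\bigr)
+c(n+\gamma'+\gamma)z-a(n+\gamma''-\gamma)z^{-1}.
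$$
We also need the operators
$$
A=Q\frac{d}{dz}-(n-1)cz,\qquad B=Q\frac{d}{dz}+(n-1)az^{-1}.
$$

\begin{lemma}\label{parts}
For all Laurent polynomials $f$ and $g$,
\begin{equation}\label{ibp}
\la(W_n+\kappa)fg\ra=-\la(Af)g\ra-\la f(Bg)\ra.
\end{equation}
The operator $A$ preserves $V_n$, the operator $B$ preserves $V_n^*$,
and their traces on these spaces are opposite. In particular,
\begin{equation}\label{ibp2}
\la W_np_ng\ra=-\la(Ap_n)g\ra\qquad\mbox{for }g\in V_n^*.
\end{equation}
\end{lemma}

\begin{proof}
Summing over the singular points, we have
$$
\frac{\rho'}{\rho}=P_1'(z)-z^{-2}P_2'(z^{-1})+\frac{\gamma-\gamma''}{z}
+\sum_j\frac{\gamma_j'+\gamma_j''}{z-1/d_j}.
$$
Since $Q(z)/(z-1/d_j)=cz-ad_j$, this gives $Q\rho'/\rho=W_0+\kappa$.
Also $z(Q/z)'=cz-az^{-1}$ and $W_n=W_0+n(cz-az^{-1})$. Therefore
$$
z\frac{d}{dz}\bigl(z^{-1}Q\rho fg\bigr)
=\bigl((Af)g+f(Bg)+(W_n+\kappa)fg\bigr)\rho.
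$$
Integrating against $dz/2\pi iz$ yields (\ref{ibp}). There are no
boundary terms: on either side of a singular point $\zeta\in S^1$,
$|\rho|$ is comparable to a power $|z-\zeta|^s$, with $s>-1$ by
integrability, so $Q\rho\to0$ at $\zeta$.

The claims about $A$ and $B$ are read off, for $0\le k<n$, from
\begin{align*}
Az^k&=akz^{k-1}+bkz^k+c(k-n+1)z^{k+1},\\
-Bz^{-k}&=ckz^{1-k}+bkz^{-k}+a(k-n+1)z^{-k-1}.
\end{align*}
For (\ref{ibp2}), take $f=p_n$, which is orthogonal to $g$ and to $Bg$.
\end{proof}

\begin{remark}
The contour enters only through the absence of boundary terms, so any
other contour with this property serves as well. On the circle, our
convention on $\rho$ makes $\gamma$ an integer in Case 3, as it is in
\cite[Section 1.2]{AvM}. This cannot be dropped: a cut weight
$z^\gamma$ with $\gamma\notin\mathbb Z$ has $\Gamma_1=x_1\ne0$.
\end{remark}

\section{Recursion relations}

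\subsection{The two traces}

\begin{proof}[Proof of Theorem \ref{traces}]
The elements $p_k$ and $q_k/h_k$, $0\le k<n$, form dual bases of $V_n$
and $V_n^*$. Put $f=p_k$, $g=q_k/h_k$ in (\ref{ibp}) and sum over $k$.
By (\ref{entries}), the result is
$$
\tr_n(\LR_1^{(n)}-\LR_2^{(n)})+n\kappa
=-\tr A|_{V_n}-\tr B|_{V_n^*}=0,
$$
which is (\ref{T1}).

Next, let $\pi$ project the polynomials onto $V_n$ along
$p_n,p_{n+1},\dots$, and let $\lambda(f)=\la fq_{n-1}\ra/h_{n-1}$ be
the coefficient of $p_{n-1}$ in $f$. For $f\in V_n$ put $Zf=\pi(zf)$,
so that $zf=Zf+\lambda(f)p_n$. Applying $\pi$ to the Leibniz rule
$Qf=A(zf)-zAf$, we get
$$
\pi(Qf)=(AZ-ZA)f+\lambda(f)\,\pi(Ap_n),\qquad f\in V_n.
$$
Take traces on $V_n$. The left side contributes $\tr_nQ(L_1)$ by
(\ref{entries}), the commutator contributes $0$, and the rank one term
contributes $\lambda(Ap_n)$. By (\ref{ibp2}) and (\ref{entries}),
$$
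\tr_nQ(L_1)=\frac{\la(Ap_n)q_{n-1}\ra}{h_{n-1}}
=-\frac{\la W_np_nq_{n-1}\ra}{h_{n-1}}
=-(v_n\LR_1^{(n)}-\LR_2^{(n)})_{n+1,n}.
$$
This is (\ref{T2}). For $n=1$ it reads $C=-a$.
\end{proof}

\subsection{Proof of the main theorem}

\noindent$\bullet$ {\bf Relations (\ref{R1}) and (\ref{R2}), in all
three cases.} Put $M^{(n)}=\LR_1^{(n)}-\LR_2^{(n)}$ and $E=cL_1-aL_2$,
so that $M^{(n)}=M^{(n-1)}+E$. Identity (\ref{T1}) holds trivially for
$n=0$ too, and its first difference is
$$
M^{(n)}_{nn}+\tr_{n-1}E=-\kappa,\qquad n\ge1.
$$
Applying $\pl_n$ to this gives (\ref{R1}). Applying $\pl_n$ to
(\ref{T2}) gives (\ref{R2}), since $C=-a$. Duality only changes the
sign of (\ref{R1}); the example in Section 3 shows that it does not
preserve (\ref{R2}).

\medbreak
\noindent$\bullet$ {\bf Relations (\ref{R3}), in Case 3.} By duality we
need only consider $\Gamma_n$. Take $Q=z$, so that $A=z\,d/dz$ and
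$W_n=zP_1'(z)-z^{-1}P_2'(z^{-1})$, and use the test function
$$
g=z^{1-n}p_{n-1}\in V_n^*.
$$
It satisfies $\la z^kg\ra=h_{n-1}\delta_{k0}$ for $0\le k<n$. The
polynomial $np_n-zp_n'$ lies in $V_n$ and has constant term $nx_n$, so
(\ref{ibp2}) gives
\begin{equation}\label{first}
\la W_np_ng\ra=\la(np_n-zp_n')g\ra=nx_nh_{n-1}.
\end{equation}
On the other hand, (\ref{szego}) gives $q_{n-1}-zq_n=-y_nzg$ and
$q_n-v_nz^{-1}q_{n-1}=y_nz^{-n}p_n$. Hence, by (\ref{entries}),
\begin{align}
h_nG_n&=\la P_1'(z)\,p_n(q_{n-1}-zq_n)\ra
+\la P_2'(z^{-1})\,p_{n-1}(q_n-v_nz^{-1}q_{n-1})\ra\nonumber\\
&=-y_n\la W_np_ng\ra.\label{second}
\end{align}
Dividing by $y_nh_{n-1}$ and using (\ref{first}), we obtain
$\Gamma_n=0$.

It remains to justify the division by $y_n$. Regard the $x_k,y_k$,
$k\ge1$, as indeterminates. Setting $y_n=0$ turns column $n+1$ of $L_1$
into the unit vector $e_n$, and column $n$ of $L_2$ into $e_{n+1}$. The
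four terms of $G_n$ then cancel in pairs, so $G_n/y_n$ and $\Gamma_n$
are polynomials. Now (\ref{second}) used only Section 1.1, so it holds
when the moments are indeterminates, in which case $y_n\ne0$. We cancel
$y_n$ there and then specialize the moments, the only denominators
being the $I_k$. Thus $\Gamma_n=0$ even for a weight with $y_n=0$.

\medbreak
\noindent$\bullet$ {\bf Finite order.} An entry $(L_1^k)_{ij}$ is a sum
over paths from $i$ to $j$ with $k$ steps, each rising by at most one.
Such paths stay between $j-k$ and $i+k$, and dually for $L_2$. So each
relation involves only those $x_m,y_m$ with $|m-n|$ bounded in terms of
$N_1$ and $N_2$. Theorem \ref{main} is proved. \qed

\section{Example: the weight $(1-\xi z)^\alpha(1-\xi z^{-1})^\beta$}

Let $0<|\xi|<1$. This is Case 1, with $d_1=\xi$, $d_2=\xi^{-1}$,
$\gamma_1'=\alpha$ and $\gamma_2''=\beta$. Here
$\LR_1^{(n)}=(n+\alpha)L_1$, $\LR_2^{(n)}=(n+\beta)L_2$ and
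$\kappa=\xi(\beta-\alpha)$, so (\ref{T1}) reads
$$
(n+\alpha)\sum_{k=1}^nx_ky_{k-1}-(n+\beta)\sum_{k=1}^nx_{k-1}y_k
=n\xi(\beta-\alpha).
$$
Its second difference is the three-step relation of
\cite[Section 4.4]{AvM}. Relation (\ref{R2}) is the four-step relation
found there, with its constant evaluated:
\begin{align*}
&v_{n+1}\bigl((n+\alpha+2)x_{n+2}y_n+n+\beta+1\bigr)\\
&\qquad-v_n\bigl((n+\alpha-1)x_{n+1}y_{n-1}+n+\beta\bigr)\\
&\qquad-x_{n+1}y_n\bigl(x_{n+1}y_n+\xi+\xi^{-1}\bigr)=1.
\end{align*}
It contains $x_{n+2}$ but not $y_{n+2}$, so it differs from its dual.

\end{document}
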